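# Global convergence of multi-level projected steepest descent and recursive linearization for the Helmholtz inverse problem with non-trapping wavespeeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a wavespeed, in two and three dimensions, by least-squares fitting of scattering data at increasing frequencies. We prove that a multi-level projected steepest descent iteration converges to every smooth non-trapping wavespeed, from any starting point in an a priori Sobolev ball of arbitrary radius. The lowest frequency must be small enough and the Sobolev index large enough. The contrast may be large, and caustics of any type are allowed. For noise level $\delta$ the error is $O(\delta^{1-\epsilon})$ after $O(\delta^{-\epsilon})$ steps, where $\epsilon\to0$ as the Sobolev index grows. Recursive linearization attains the same error with one linearized problem per octave.

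## 1. Introduction

We are concerned with the recovery of a wavespeed $c$ from time-harmonic waves that are generated and recorded outside the region where $c$ is unknown. With $m=c^{-2}-1$, this is a family of nonlinear operator equations
$$F_\omega(m)=y_\omega,\qquad m\in Z, \tag{1.1}$$
indexed by the frequency $\omega$. The convex set $Z$ expresses a priori bounds. Descent methods for the least-squares misfit of (1.1), known as full waveform inversion, tend to stall at high frequency unless the starting point is very accurate. The usual remedy is to begin at a low frequency and raise it in stages. This is the multiscale method of Bunks et al. [8] and the recursive linearization of Chen [10]. It works well in computations [2, 7], and the question is whether it converges globally.

De Hoop, Qiu and Scherzer [14] introduced an abstract multi-level projected steepest descent iteration, and named this problem as an application. Their theorem assumes an inequality between the approximation error at one level and the stability constant at the next. For piecewise constant wavespeeds the stability constants grow exponentially, and the inequality becomes a compressibility assumption on the unknown [5]. Datchev and de Hoop [12] proved local convergence for finitely many parameters. Error estimates for recursive linearization were obtained by Bao and Triki [3], and for obstacles by Sini and Thành [24], under hypotheses on the forward map and on the part of the unknown observable at each frequency. A recent one-step estimate is in [16]. Global convergence is known for methods of other kinds, such as searching a finite-dimensional model class for a starting point [1] and Carleman convexification [19].

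Our main result, Theorem 5.2, gives global convergence for the ordinary least-squares misfit with infinitely many unknowns. No stability, source or nonlinearity condition is assumed. The true model $m^\dagger$ is smooth and non-trapping, and each ray through the unknown region meets the acquisition set in at least one direction. Level $n$ uses the frequencies $\kappa,2\kappa,\dots,2^n\kappa$. There is a number $\nu$, determined by the medium and the acquisition geometry, with the following property. If $Z$ is bounded in $H^s$ with $s>2\nu+8$ and $\kappa$ is small, then from every starting point in $Z$ the error never increases, and the final iterate satisfies
$$\|m_N-m^\dagger\|_{L^2}\le C\delta^{s/(s+\nu)} .$$
This takes $O(\delta^{-(2\nu+10)/s})$ descent steps, or $O(\log(1/\delta))$ linearized problems. To our knowledge, global convergence of frequency continuation was not previously known for such a class of media.

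Our second result, Theorem 5.4, reduces the data. If the ray geometry is simple and the aperture is full, a single frequency per level suffices, as in Chen's scheme. In the general case, the data below any fixed frequency can be replaced by extrapolated values once the noise is small.

The proof compares the radius of convergence at a level with the error left by the previous level. The radius tends to infinity at low frequency, as was observed in a finite-dimensional setting in [5]. At high frequency it decays like a power. To beat this decay we need a linearized stability estimate for band-limited, sampled data that loses only finitely many derivatives. We derive it from backscattered Gaussian beams.

Inversion of reflections goes back to Beylkin [6]. With caustics, reflections from different points can arrive together and cancel. This is excluded by a traveltime injectivity condition in [20] and is analyzed for generic media in [28]. We use instead that, in the absence of closed rays, an exact backscattering event can be masked only by components of strictly lower spatial frequency. In particular we do not need the geometric hypotheses of the stability theorems in [4, 25, 27]. The loss of derivatives is then absorbed by interpolation, following Stefanov and Uhlmann [26]. That a Hölder exponent above $1/2$ makes descent methods converge locally is an idea from [13].

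## 2. Preliminaries

Let $d\in\{2,3\}$, let $B\subset\mathbb R^d$ be an open ball, and let $U$ be a bounded open set with $\overline U\cap\overline B=\emptyset$. Sources and receivers lie in $U$. We use the following conventions.

1. $X$ is the real space $L^2(B)$, with norm $\|\cdot\|$. Its elements are extended by zero, and $H^r=H^r(\mathbb R^d)$.
2. $Y=L^2(U\times U;\mathbb C)$ is regarded as a real Hilbert space. Its elements are identified with Hilbert–Schmidt operators on $L^2(U)$.
3. $C$ and $c_0$ denote large and small positive constants. They may depend on $B$, $U$, $m^\dagger$, $Z$ and fixed exponents. They never depend on the frequency step, the level, the noise or the starting point.

### 2.1. The forward operator

For bounded $m\in X$ with $1+m>0$ and for $\omega>0$, let $u=\mathcal R_m(\omega)f$ be the outgoing solution of
$$-\Delta u-\omega^2(1+m)u=f,$$
where $f$ has compact support [11]. The kernel $G_m$ of $\mathcal R_m$ is symmetric. The data are the scattered fields
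$$F_\omega(m)=(G_m-G_0)|_{U\times U}\in Y .$$
The resolvent identity
$$\mathcal R_{m+h}-\mathcal R_m=\omega^2\mathcal R_mh\mathcal R_{m+h}=\omega^2\mathcal R_{m+h}h\mathcal R_m \tag{2.1}$$
gives, as operators on $L^2(U)$,
$$DF_\omega(m)h=\omega^2\mathcal R_mh\mathcal R_m,\qquad F_\omega(m+h)-F_\omega(m)-DF_\omega(m)h=\omega^4\mathcal R_mh\mathcal R_mh\mathcal R_{m+h}. \tag{2.2}$$

From now on $c=(1+m^\dagger)^{-1/2}$ is the true wavespeed, and $|p|_x=c(x)|p|$. A *ray* is an integral curve $(\gamma(t),p(t))$, $t\in\mathbb R$, of the Hamiltonian $|p|_x$ on the set $|p|_x=1$. Thus $\gamma'=c^2p$, and $\gamma$ is a unit speed geodesic of $c^{-2}dx^2$. The following is in force throughout.

**Assumption 2.1.**

(a) $m^\dagger\in C^\infty(\mathbb R^d)$ is supported in $\overline B$, and $c$ is non-trapping: every ray tends to infinity as $t\to\pm\infty$.

(b) Every ray that meets $\overline B$ also meets $U$.

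(c) $Z\subset X$ is closed and convex, contains $m^\dagger$, and is bounded in $H^s$ for an integer $s\ge2$. Its elements satisfy $1+m>0$.

Condition (b) follows from (a) if $U$ contains a sphere enclosing $B$. The set $Z$ is compact in $X$. Its other elements may be trapping.

Write $\mathcal R=\mathcal R_{m^\dagger}$ and $A_\omega=DF_\omega(m^\dagger)$. For $f,g\in L^2(U)$,
$$\iint (A_\omega h)(x,x')f(x)g(x')\,dx\,dx'=\omega^2\langle h,\mathcal Rf\cdot\mathcal Rg\rangle, \tag{2.3}$$
where the pairing is bilinear. For $x\in U$ the function $G_{m^\dagger}(x,\cdot)$ is smooth near $\overline B$. So for each $r$, $A_\omega$ extends to the elements of $H^{-r}$ supported in $\overline B$. This operator depends analytically on $\omega>0$, by the Lippmann–Schwinger equation and interior regularity.

For every ball $\Omega$ we have the non-trapping resolvent estimate [15, 29]
$$\|\mathcal R(\omega)\|_{L^2(\Omega)\to L^2(\Omega)}\le C\omega^{-1},\qquad\omega\ge1. \tag{2.4}$$
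We also have
$$\|\mathcal R(\omega)\|_{L^2(\Omega)\to L^\infty(\Omega)}\le C(\omega^{-1/6}+\omega),\qquad\omega>0. \tag{2.5}$$
For $\omega\ge1$ this follows from (2.4), interior regularity and $H^2\subset L^\infty$. For small $\omega$, the explicit kernel of $\mathcal R_0$ gives the bound $C(1+|\log\omega|)$, which passes to $\mathcal R$ by a Neumann series in (2.1). Continuity covers the remaining frequencies.

### 2.2. The low-frequency limit

**Lemma 2.2.** *Let $\omega_j\to0$, and let $h_j\to h$ in some $H^{-r}$, with supports in $\overline B$. If $\omega_j^{-2}\|A_{\omega_j}h_j\|_Y\to0$, then $h=0$.*

*Proof.* Let $\Phi$ be the fundamental solution of $-\Delta$, and let $\mathcal D$ consist of the functions in $C_c^\infty(U)$ with integral zero. After subtraction of a constant depending on $\omega$, the difference $G_0(x,x')-\Phi(x-x')$ tends to zero locally uniformly as $\omega\to0$. By (2.1) and (2.5), $\mathcal R(\omega)f\to\Phi*f$ locally uniformly for $f\in\mathcal D$. Near $\overline B$ all derivatives converge, by interior regularity. Hence (2.3) gives
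$$\langle h,(\Phi*f)(\Phi*g)\rangle=0,\qquad f,g\in\mathcal D .$$

Suppose that a distribution $\tilde h$ supported in $\overline B$ annihilates $\Phi*f$ for all $f\in\mathcal D$. Then $\Phi*\tilde h$ is constant on $U$, and so by analyticity on $\mathbb R^d\setminus\overline B$. Thus $\tilde h$ is the Laplacian of a compactly supported distribution, and it annihilates all harmonic functions on $\mathbb R^d$.

Applying this to one factor at a time, we find that $h$ annihilates all products of two harmonic functions. Following Calderón [9], take $e^{(i\xi\pm\zeta)\cdot x/2}$ with $\zeta\perp\xi$ and $|\zeta|=|\xi|$. This gives $\hat h=0$. ∎

### 2.3. Gaussian beams

We use the standard construction [18, 22] in the following form. The Taylor coefficients of the phase and amplitudes solve ordinary differential equations along the ray, so they depend smoothly on the parameters. They are summed by Borel's lemma.

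**Lemma 2.3.** *Let $T>0$, and let $(x,p_0,\beta)$ range over a compact set on which $|p_0|_x=1$ and $\beta>0$. Let $(\gamma,p)$ be the ray through $(x,p_0)$ at $t=0$. There is a smooth phase $\varphi(t,z)$, and for every small $\varepsilon>0$ a smooth amplitude $a(t,z;\lambda)$, such that the following hold for $|t|\le T$, uniformly in the parameters and in $\lambda\ge1$.*

*(a) $a$ is supported in the tube $|z-\gamma(t)|\le\varepsilon$, where each $(t,z)$-derivative of $a$ and $\varphi$ is bounded.*

*(b) At $z=\gamma(t)$ we have $\varphi=0$, $\partial_t\varphi=-1$ and $\nabla_z\varphi=p(t)$. In the tube, $\operatorname{Im}\varphi\ge c_0|z-\gamma(t)|^2$.*

*(c) $\nabla_z^2\varphi(0,x)=i\beta I$ and $a(0,x;\lambda)=1$.*

*(d) $(c^{-2}\partial_t^2-\Delta)(e^{i\lambda\varphi}a)=O(\lambda^{-\infty})$, together with all derivatives.*

## 3. Convergence of the iteration at a single level

A *level* consists of a top frequency $K>0$ and a finitely supported positive measure $\sigma$ on $(0,K]$ of mass at most $K$. We write $F=(F_\omega)$ and $A=(A_\omega)$, and measure data in the Hilbert norm
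$$\|y\|_\sigma^2=\int\|y_\omega\|_Y^2\,d\sigma(\omega).$$
Fix an exponent $b>0$. The discrepancy threshold and the radius of convergence are
$$\eta(K)=\min\{K^3,K^{-b}\},\qquad \rho(K)=\varepsilon_0\min\{K^{-1/2},K^{-(b+8)/2}\}. \tag{3.1}$$
The constant $\varepsilon_0$ is chosen in the next lemma. The algorithm does not use it.

**Lemma 3.1.** *If $\varepsilon_0$ is small enough, the following holds at every level. Let $m,\tilde m\in Z$ lie within distance $\rho(K)$ of $m^\dagger$ and of each other. Then*
$$\|DF(m)h\|_\sigma\le C(1+K)^5\|h\|,\qquad \|F(\tilde m)-F(m)-DF(m)(\tilde m-m)\|_\sigma\le\tfrac14\eta(K).$$

*Proof.* Take $\Omega\supset B\cup U$. For $\omega\le K$, (2.5) bounds the norm of $\omega^2(m-m^\dagger)\mathcal R$ on $L^2(\Omega)$ by
$$C(K^{11/6}+K^3)\rho(K)\le 2C\varepsilon_0\le\tfrac12 .$$
Since $\mathcal R_m=\mathcal R\,(I-\omega^2(m-m^\dagger)\mathcal R)^{-1}$, estimate (2.5) holds for $\mathcal R_m$ with twice the constant. The same is true for $\mathcal R_{\tilde m}$.

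The Hilbert–Schmidt norm of an operator on $L^2(U)$ is at most $|U|^{1/2}$ times its norm from $L^2$ to $L^\infty$. The two expressions in (2.2) are therefore bounded in $Y$ by $C(1+\omega)^4\|h\|$ and $C(\omega^{7/2}+\omega^7)\|h\|^2$. Integrating against $\sigma$ gives the first claim, and bounds the remainder by
$$C(K^4+K^8)\rho(K)^2\le2C\varepsilon_0^2\,\eta(K).\qquad∎$$

**Algorithm 3.2.** Given $m^0\in Z$, use one of the following two rules, with $\eta=\eta(K)$.

(SD) *Projected steepest descent.* For $k=0,1,\dots$ put
$$R_k=F(m^k)-y,\quad T_k=DF(m^k)^*R_k,\quad r_k=\|R_k\|_\sigma,\quad t_k=\|T_k\|.$$
If $r_k\le\eta$, stop and return $m^k$. Otherwise set
$$m^{k+1}=P_Z\Big(m^k-\frac{r_k^2}{2t_k^2}\,T_k\Big),$$
where $P_Z$ is the nearest point projection in $X$.

(RL) *One linearized step.* Return the point nearest to $m^0$ in the closed convex set
$$\{m\in Z:\ \|F(m^0)+DF(m^0)(m-m^0)-y\|_\sigma\le\eta/2\}. \tag{3.2}$$

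Rule (SD) is the Hilbert space iteration of [14], with a step size that involves no unknown constants. The monotonicity argument below is the one used in [14, 17].

**Theorem 3.3.** *Suppose that $\|m^0-m^\dagger\|\le\rho(K)$ and $\|y-F(m^\dagger)\|_\sigma\le\eta/4$. Then both rules are well defined, and no step increases the distance to $m^\dagger$. Rule (SD) stops after at most*
$$C(1+K)^{10}\,\eta^{-2}\,\|m^0-m^\dagger\|^2 \tag{3.3}$$
*steps. With either rule, the returned point $m$ satisfies*
$$\|F(m)-y\|_\sigma\le\eta,\qquad\|A(m-m^\dagger)\|_\sigma\le2\eta. \tag{3.4}$$

*Proof.* Let $e_k=m^k-m^\dagger$, and suppose that $\|e_k\|\le\rho(K)$ and $r_k>\eta$. Lemma 3.1 and the noise bound give $\|DF(m^k)e_k-R_k\|_\sigma\le\eta/2<r_k/2$. Hence $\langle T_k,e_k\rangle\ge r_k^2/2$, and in particular $t_k>0$. Since $P_Z$ is non-expansive and $t_k\le C(1+K)^5r_k$,
$$\|e_{k+1}\|^2\le\|e_k\|^2-\frac{r_k^4}{4t_k^2}\le\|e_k\|^2-c_0(1+K)^{-10}\eta^2 .$$
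Induction gives monotonicity and (3.3).

For (RL), Lemma 3.1 shows that $m^\dagger$ belongs to the set (3.2). The projection $m$ therefore exists and satisfies
$$\|m-m^\dagger\|^2+\|m-m^0\|^2\le\|m^0-m^\dagger\|^2 .$$
Lemma 3.1 now applies to $m^0$ and $m$, and gives $\|F(m)-y\|_\sigma\le3\eta/4$.

In both cases, the second inequality in (3.4) follows from the first by linearizing at $m^\dagger$. ∎

## 4. Stability of the linearized problem

To turn (3.4) into an error bound we need a lower bound for $A$. Its constant must be independent of both the frequency step and the top frequency.

### 4.1. A band of frequencies

**Theorem 4.1.** *There is $\nu>0$, depending only on $m^\dagger$, $B$ and $U$, with the following property. For every $s\ge0$ and $\omega_*\ge0$ there are $C,\kappa_1>0$ such that, if $\kappa\le\kappa_1$, $K\ge\omega_*+1$, and $\sigma$ gives mass $\kappa$ to each positive multiple of $\kappa$ in $[\omega_*,K]$, then*
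$$\|h\|_{H^{-\nu}}\le C\big(\|Ah\|_\sigma+K^{-s}\|h\|_{H^s}\big),\qquad h\in X\cap H^s. \tag{4.1}$$

We first construct the test functions. Meeting $U$ is an open condition on rays. So Assumption 2.1(b) also holds for a slightly larger concentric ball $B_1$, with $\overline B_1\cap\overline U=\emptyset$.

By compactness and non-trapping, there are $T>1$ and $\varepsilon>0$ with the following properties. Let $x\in\overline B_1$ and $|p_0|_x=1$. After replacing $p_0$ by $-p_0$ if necessary, the ray through $(x,p_0)$ satisfies:

- for some $t_-\in(1-T,0)$, the ball of radius $3\varepsilon$ about $\gamma(t_-)$ lies in $U$;
- if $t\ge T-1$, $|z-\gamma(t)|\le\varepsilon$ and $z'\in B_1$, then $|p(t)|=1$ and $p(t)\cdot(z-z')\ge1$.

The second property holds because a ray that leaves $B_1$ continues as a straight line.

Take the beam of Lemma 2.3, with $1/\max c\le\beta\le4/\min c$. Decrease $\varepsilon$ so that $|\partial_t\varphi+1|+|\nabla_z\varphi-p(t)|\le1/4$ in the tube. Let $\chi\in C_c^\infty(-T,T)$ rise from $0$ to $1$ near $t_-$, while the tube lies in $U$, and fall back to $0$ after time $T-1$. Its derivatives can be bounded uniformly in $(x,p_0)$. Put
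$$u(t,z)=\chi(t)e^{i\lambda\varphi(t,z)}a(t,z;\lambda),\qquad\psi(z)=\int u(t,z)u(-t,z)\,dt .$$
All estimates below are uniform in $(x,p_0,\beta)$, and $r\ge0$ is arbitrary.

**Lemma 4.2.** *If $\kappa\le\min\{1,\pi/T\}$ and $\max\{2,2\omega_*\}\le\lambda\le K/2$, then*
$$|\langle h,\psi\rangle|\le C\lambda^{1/2}\|Ah\|_\sigma+O(\lambda^{-\infty})\|h\|_{H^{-r}} .$$

*Proof.* Let $\hat u(\omega)=\int e^{i\omega t}u\,dt$. Expanding $u$ in a Fourier series on $[-\pi/\kappa,\pi/\kappa]$ gives the exact identity
$$\psi=\frac\kappa{2\pi}\sum_{j\in\mathbb Z}\hat u(j\kappa)^2 . \tag{4.2}$$
For $\omega\notin[\lambda/2,2\lambda]$ we have $|\omega+\lambda\partial_t\varphi|\ge c_0(|\omega|+\lambda)$. Integration by parts in $t$ shows that $\hat u(\omega)$ and its derivatives are then $O((|\omega|+\lambda)^{-\infty})$. These terms contribute $O(\lambda^{-\infty})$ to (4.2), uniformly in $\kappa$.

Now let $\omega\in[\lambda/2,2\lambda]$. We have
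$$(c^{-2}\partial_t^2-\Delta)u=f+f_++O(\lambda^{-\infty}),$$
where $f$ and $f_+$ come from the rise and the fall of $\chi$. The function $\hat f(\omega)$ is supported in $U$, with $L^2$ norm at most $C\lambda$. Since $\hat u(\omega)$ has compact support, it is outgoing. Hence
$$\hat u=\mathcal R\big(\hat f+\hat f_++O(\lambda^{-\infty})\big).$$

We show that $\hat f_+$ is negligible. For $z'\in B_1$ and $z$ in the support of $\hat f_+$, the kernel $G_0(z',z)$ is $e^{i\omega|z-z'|}$ times a function with bounded derivatives. So $\mathcal R_0\hat f_+(z')$ is an integral over $(t,z)$ with phase $\omega t+\omega|z-z'|+\lambda\varphi$. The imaginary part of this phase is nonnegative. The real part of its $z$-derivative in the direction $p(t)$ is at least $3\lambda/4$. Integration by parts gives $\mathcal R_0\hat f_+=O(\lambda^{-\infty})$ on $B_1$. By (2.1) and (2.4), $\mathcal R\hat f_+=O(\lambda^{-\infty})$ in $L^2(B_1)$.

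Thus $\hat u-\mathcal R\hat f$ is $O(\lambda^{-\infty})$ in $L^2(B_1)$. By interior regularity, so are all its derivatives near $\overline B$. Now (2.3) gives
$$|\langle h,\hat u(\omega)^2\rangle|\le C\|A_\omega h\|_Y+O(\lambda^{-\infty})\|h\|_{H^{-r}} .$$
There are at most $2\lambda/\kappa$ such terms in (4.2), and the Cauchy–Schwarz inequality completes the proof. ∎

Next we decompose $\psi$ into wave packets. For a Schwartz function $S$ put
$$W(x,\xi,\mu;S)=\int h(z)\,e^{i\xi\cdot(z-x)}S\big(\sqrt\mu\,(z-x)\big)\,dz .$$
We write $V(x,\xi,\mu)$ when $S(w)=e^{-|w|^2}$.

**Lemma 4.3.** *There are $\alpha<1$ and a bounded set $\mathfrak S$ of Schwartz functions such that*
$$\begin{aligned}\lambda^{1/2}\langle h,\psi\rangle={}&q_0V(x,2\lambda p_0,\beta\lambda)+\lambda^{-1/2}W(x,2\lambda p_0,\lambda;S_0)\\&+\int_Jq(t)\,W(\gamma(t),\xi_t,\lambda;S_t)\,dt+O(\lambda^{-\infty})\|h\|_{H^{-r}} .\end{aligned}$$
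*Here $J\subset[-T,T]$, $S_0,S_t\in\mathfrak S$, $|q_0|\ge c_0$, $\int_J|q|\,dt\le C$, and*
$$c_0\lambda\le|\xi_t|_{\gamma(t)}\le2\alpha\lambda,\qquad t\in J. \tag{4.3}$$

*Proof.* Write $u(t,z)u(-t,z)=\tilde a\,e^{i\lambda\Theta}$ with $\Theta=\varphi(t,z)+\varphi(-t,z)$, and let $D(t)=|\gamma(t)-\gamma(-t)|$. On the support of $\tilde a$,
$$\operatorname{Im}\Theta\ge c_0\big(|z-\gamma(t)|^2+D(t)^2\big). \tag{4.4}$$
Fix $t_0>0$ so small that $D(t)\ge c_0|t|$ for $|t|\le t_0$.

*Times $|t|\le t_0$.* Here $\operatorname{Im}\Theta\ge c_0(t^2+|z-x|^2)$. Since $\Theta$ is even in $t$, its quadratic Taylor polynomial at $(0,x)$ is
$$\Theta_2=2p_0\cdot(z-x)+i\beta|z-x|^2+Qt^2,$$
with $|Q|\le C$ and $\operatorname{Im}Q\ge c_0$. Substitute $t=\tau/\sqrt\lambda$ and $z=x+w/\sqrt\lambda$, and write
$$\tilde ae^{i\lambda\Theta}-e^{i\lambda\Theta_2}=(\tilde a-1)e^{i\lambda\Theta_2}+i\lambda(\Theta-\Theta_2)\,\tilde a\int_0^1e^{i\lambda(\Theta_2+l(\Theta-\Theta_2))}\,dl .$$
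We have $\tilde a(0,x)=1$, and $\Theta-\Theta_2$ vanishes to third order at $(0,x)$. So, after removal of the factor $e^{2i\lambda p_0\cdot(z-x)}$, the right side and each of its $w$-derivatives are bounded by $C\lambda^{-1/2}e^{-c_0(\tau^2+|w|^2)}$. Integration in $\tau$ gives the first two terms, with
$$q_0=\int_{\mathbb R}e^{iQ\tau^2}d\tau,\qquad|q_0|=(\pi/|Q|)^{1/2}.$$
The exponentially small tail $|\tau|>t_0\sqrt\lambda$ of this integral is included in $S_0$.

*Times $t_0\le|t|\le T$.* Suppose first that $D(t)=0$. Then $p(t)\ne p(-t)$, since otherwise the ray would be periodic. Also $p(t)\ne-p(-t)$. Otherwise the reversed ray $\tau\mapsto(\gamma(-\tau),-p(-\tau))$ would agree with the ray at $\tau=t$, hence at $\tau=0$, giving $p_0=-p_0$. Both $p(t)$ and $p(-t)$ are unit covectors at the same point, so
$$0<|p(t)+p(-t)|_{\gamma(t)}<2 .$$
By compactness in $(x,p_0,t)$, there are $\varepsilon_1>0$ and $\alpha<1$ such that, on the set $J=\{t_0\le|t|\le T:D(t)\le\varepsilon_1\}$, the covector $\xi_t=\lambda(p(t)+p(-t))$ satisfies (4.3) and $|\gamma'(t)+\gamma'(-t)|\ge c_0$. By (4.4), the times outside $J$ contribute $O(\lambda^{-\infty})$ to $\psi$, with all derivatives.

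For $t\in J$ put $z=\gamma(t)+w/\sqrt\lambda$. The $w$-gradient of $\lambda\Theta-\xi_t\cdot(z-\gamma(t))$ is $O(|w|+\sqrt\lambda D(t))$, and its higher derivatives are bounded. With (4.4), this gives a constant $c_1>0$ for which
$$\tilde ae^{i\lambda\Theta}=e^{-c_1\lambda D(t)^2}e^{i\xi_t\cdot(z-\gamma(t))}S_t(w),$$
with $S_t$ in a bounded set of Schwartz functions. Put $q(t)=\lambda^{1/2}e^{-c_1\lambda D(t)^2}$.

It remains to bound $\int_Jq$. The derivative of $\gamma(t)-\gamma(-t)$ is $\gamma'(t)+\gamma'(-t)$. Divide $[-T,T]$ into intervals of small fixed length. On each interval that meets $J$, the component of $\gamma(t)-\gamma(-t)$ in some fixed direction has derivative at least $c_0/2$. Using that component as the integration variable bounds the integral of $q$ over the interval by $C$. ∎

For $M\ge1$ define
$$\mathcal W_M(h)=\sup\big\{|\xi|_x^{-M}|V(x,\xi,\mu)|:\ x\in\mathbb R^d,\ |\xi|\ge1,\ |\xi|/2\le\mu\le2|\xi|\big\}.$$
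This is finite for $h\in X$.

**Lemma 4.4.** *Let $S$ range over a bounded set of Schwartz functions, and $\mu/|\xi|$ over a compact subset of $(0,\infty)$. There is $C'$, independent of $M$ and $r$, such that*
$$|W(x,\xi,\mu;S)|\le C'|\xi|_x^M\,\mathcal W_M(h)+C\|h\|_{H^{-r}}$$
*for all $x$ and all $|\xi|$ above a threshold depending on $M$.*

*Proof.* After dilating $S$ we may take $\mu=|\xi|$. Fourier inversion gives
$$S(w)=\iint S^\sharp(v,\zeta)\,e^{i\zeta\cdot(w-v)-|w-v|^2}\,dv\,d\zeta,$$
where $S^\sharp$ is a constant multiple of $\int S(w)e^{-i\zeta\cdot(w-v)-|w-v|^2}dw$. The function $S^\sharp$ decreases rapidly, uniformly in $S$. Therefore
$$|W(x,\xi,\mu;S)|\le\iint|S^\sharp(v,\zeta)|\,|V(x',\xi',\mu)|\,dv\,d\zeta,\qquad x'=x+\frac v{\sqrt\mu},\quad\xi'=\xi+\sqrt\mu\,\zeta .$$
Where $|v|+|\zeta|\le\mu^{1/4}$, both $|\xi'|/|\xi|$ and $|\xi'|_{x'}/|\xi|_x$ are $1+O(\mu^{-1/4})$. There $|V|\le2|\xi|_x^M\mathcal W_M(h)$ for large $\mu$. Elsewhere we use $|V|\le C(1+|\xi'|+\mu)^r\|h\|_{H^{-r}}$ and the rapid decrease of $S^\sharp$. ∎

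*Proof of Theorem 4.1.* Let $(x,\xi,\mu)$ be as in the definition of $\mathcal W_M$. Suppose first that $x\in B_1$ and $\Lambda\le|\xi|_x\le K$, where $\Lambda$ is large depending on $M$ and $\omega_*$. Use the beam with
$$\lambda=|\xi|_x/2,\qquad p_0=\pm\xi/|\xi|_x,\qquad\beta=\mu/\lambda .$$
The sign does not affect $|V|$, because $h$ is real. Lemmas 4.2–4.4 give
$$|\xi|_x^{-M}|V(x,\xi,\mu)|\le C\|Ah\|_\sigma+C_*\big(\Lambda^{-1/2}+\alpha^M\big)\mathcal W_M(h)+C\|h\|_{H^{-r}} .$$
The constant $C_*$ depends only on $m^\dagger$, $B$ and $U$. Fix $M$ with $C_*\alpha^M\le1/4$, and then fix $\Lambda$ so that also $C_*\Lambda^{-1/2}\le1/4$. Set $\nu=M+d+1$ and $r=\nu+1$.

The other cases follow directly from the Gaussian form of the packet:

- if $|\xi|_x<\Lambda$, then $|V|\le C\|h\|_{H^{-r}}$;
- if $|\xi|_x>K$, then $|V|\le CK^{-s}\|h\|_{H^s}$;
- if $x\notin B_1$, then $|V|\le Ce^{-c_0\operatorname{dist}(x,B)^2}\|h\|_{H^{-r}}$.

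Taking the supremum and absorbing $\frac12\mathcal W_M(h)$, we obtain $\mathcal W_M(h)\le CE$, where
$$E=\|Ah\|_\sigma+K^{-s}\|h\|_{H^s}+\|h\|_{H^{-\nu-1}} .$$
We have $\int V(x,\xi,\mu)e^{i\xi\cdot x}dx=(\pi/\mu)^{d/2}\hat h(-\xi)$. With $\mu=|\xi|$ and the decay outside $B_1$, this gives $|\hat h(\xi)|\le C|\xi|^{M+d/2}E$ for $|\xi|\ge1$. For $|\xi|\le1$ we have $|\hat h(\xi)|\le C\|h\|_{H^{-r}}$. Hence
$$\|h\|_{H^{-\nu}}\le CE. \tag{4.5}$$

It remains to remove the last term of $E$. If the theorem fails, there are $\kappa_j\to0$, $K_j\ge\omega_*+1$ and $h_j$ with
$$\|h_j\|_{H^{-\nu}}=1,\qquad\|Ah_j\|_{\sigma_j}+K_j^{-s}\|h_j\|_{H^s}\to0 .$$
The supports lie in $\overline B$, so a subsequence converges in $H^{-\nu-1}$ to some $h$. By (4.5), $h\ne0$. On $[\omega_*+\frac12,\omega_*+1]$ we have $A_\omega h_j\to A_\omega h$ uniformly. Passing to the limit in the Riemann sums shows that $A_\omega h=0$ on this interval, and so for all $\omega>0$ by analyticity. Lemma 2.2 gives $h=0$, a contradiction. ∎

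### 4.2. A single frequency

A metric on a closed ball is *simple* if the boundary is strictly convex and the exponential map at each point is a diffeomorphism from its domain onto the ball. In this case one frequency suffices, by the usual reduction to the geodesic ray transform.

**Proposition 4.5.** *Suppose that $c^{-2}dx^2$ is simple on $\overline{B'}$, where $B'\supset\overline B$ is an open ball with $\partial B'\subset U$. Let $\theta=(s-1)/(s+2)$. Then*
$$\|h\|\le C\big(\|A_\omega h\|_Y+\omega^{-s/5}\big)^\theta,\qquad h\in Z-m^\dagger,\quad\omega\ge1 .$$

*Proof.* For $x\in\partial B'$ and $v\in\mathbb S^{d-1}$, let $Ih(x,v)$ be the integral of $c^2h$ over the forward ray from $x$ in the direction $v$. It vanishes for outward and nearly tangential $v$. We use Mukhometov's stability estimate for simple metrics and the Sobolev continuity of the ray transform [21, 23]:
$$\|h\|\le C\|Ih\|_{H^1(\partial B'\times\mathbb S^{d-1})},\qquad\|Ih\|_{H^s(\partial B'\times\mathbb S^{d-1})}\le C\|h\|_{H^s}. \tag{4.6}$$

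Let $(\tau,v)$ be geodesic polar coordinates about $x$, and define $a_0>0$ by $a_0^2\,dz=c^2\,d\tau\,dv$. Then $|\nabla\tau|=c^{-1}$ and $\operatorname{div}(a_0^2\nabla\tau)=0$. Take $\chi\in C_c^\infty(B')$ equal to $1$ near $\overline{B'}\setminus U$. For $g\in C^\infty(\mathbb S^{d-1})$ put $w_g=\chi e^{i\omega\tau}a_0g(v)$. Then
$$(-\Delta-\omega^2c^{-2})w_g=f_g-\chi e^{i\omega\tau}\Delta(a_0g),$$
where $f_g$ is supported in $U$ and $\|f_g\|_{L^2}\le C\omega\|g\|_{H^2}$. By (2.4),
$$\|w_g-\mathcal Rf_g\|_{L^2(B)}\le C\omega^{-1}\|g\|_{H^2}.$$
The same bound holds for $\overline{w_g}-\mathcal R\overline{f_g}$. Let $w_1$ correspond to $g\equiv1$. Since $\langle h,w_g\overline{w_1}\rangle=\int Ih(x,v)g(v)\,dv$, identity (2.3) gives
$$\sup_x\|Ih(x,\cdot)\|_{H^{-2}(\mathbb S^{d-1})}\le C\big(\|A_\omega h\|_Y+\omega^{-1}\|h\|_{L^\infty}\big).$$

On $Z-m^\dagger$ we have $\|h\|_{L^\infty}\le C\|h\|_{H^2}\le C\|h\|^{1-2/s}$. Interpolating $H^1$ between $H^{-2}$ and $H^s$ in (4.6), we obtain
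$$\|h\|^{1/\theta}\le C\big(\|A_\omega h\|_Y+\omega^{-1}\|h\|^{1-2/s}\big).$$
If the first term on the right is the larger, we are done. Otherwise, since $1/\theta-1+2/s\le5/(s-1)$, we get $\|h\|\le C\omega^{-(s-1)/5}\le C\omega^{-\theta s/5}$. ∎

## 5. Global convergence of the multi-level algorithm

**Algorithm 5.1.** The inputs are a frequency step $\kappa\in(0,1)$, an exponent $b$, and a noise level $\delta$ with $0<4\delta\le\kappa^3$. Put $K_n=2^n\kappa$ and $\eta_n=\eta(K_n)$. Let $\sigma_n$ give mass $\kappa$ to each of $\kappa,2\kappa,\dots,K_n$. Let $N$ be the largest $n$ with $\eta_n\ge4\delta$.

(S0) Choose any $m_{-1}\in Z$, and set $n=0$.

(S1) Run Algorithm 3.2 at the level $(K_n,\sigma_n)$, starting from $m_{n-1}$. Call the result $m_n$.

(S2) If $n=N$, stop. Otherwise increase $n$ by one and return to (S1).

**Theorem 5.2.** *Let Assumption 2.1 hold with $s>2\nu+8$, where $\nu$ is given by Theorem 4.1. Put*
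$$b=s,\qquad\theta=\frac s{s+\nu}.$$
*There are $\kappa_0,C>0$ such that the following holds whenever $\kappa\le\kappa_0$, $0<4\delta\le\kappa^3$, and $\|y-F(m^\dagger)\|_{\sigma_n}\le\delta$ for $n\le N$.*

*(a) For every starting point in $Z$, Algorithm 5.1 stops after finitely many steps, and no step increases the distance to $m^\dagger$.*

*(b) The errors satisfy*
$$\|m_n-m^\dagger\|\le CK_n^{-b\theta}\quad(0\le n\le N),\qquad\|m_N-m^\dagger\|\le C\delta^\theta .$$

*(c) Rule (SD) takes at most $C\big(\kappa^{-6}+\delta^{-2(1-\theta)-10/b}\big)$ steps in total. Rule (RL) solves $N+1=O(\log(1/\delta))$ linearized problems.*

We show that each level ends inside the radius of convergence of the next. The first radius covers all of $Z$. The first level leaves an error small enough for all levels up to a fixed frequency. Above that frequency, Theorem 4.1 makes the error decrease faster than the radius.

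*Proof.* Interpolate $L^2$ between $H^{-\nu}$ and $H^s$, and apply Theorem 4.1 with $\omega_*=0$. For small $\kappa$ and $K_n\ge K'$, with $K'=1$, we obtain
$$\|h\|\le C_1\big(\|Ah\|_{\sigma_n}+K_n^{-b}\big)^\theta,\qquad h\in Z-m^\dagger, \tag{5.1}$$
where $C_1$ is independent of $\kappa$ and $n$. Since $b(2\theta-1)\ge s-2\nu$, we have
$$b(2\theta-1)>8. \tag{5.2}$$
The function $\eta$ first increases and then decreases. So $\eta_n\ge\min\{\eta_0,\eta_N\}\ge4\delta$ for $n\le N$, and hence
$$\|y-F(m^\dagger)\|_{\sigma_n}\le\eta_n/4,\qquad n\le N. \tag{5.3}$$
From here on, the measures and the data enter only through (5.1), (5.3) and the form of $\sigma_0$.

By (5.2) there is $K_*\ge K'$, independent of $\kappa$, such that
$$C_1(3K^{-b})^\theta\le\rho(2K),\qquad K\ge K_*. \tag{5.4}$$
Write $e_n=\|m_n-m^\dagger\|$.

*The first level.* For small $\kappa$ we have $\rho(K_0)=\varepsilon_0\kappa^{-1/2}\ge\operatorname{diam}Z$. Theorem 3.3 then applies to every starting point, and (3.4) gives
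$$\kappa^{-2}\|A_\kappa(m_0-m^\dagger)\|_Y\le2\kappa^{1/2}.$$
As $\kappa\to0$, the elements $m_0\in Z$ that satisfy this inequality tend to $m^\dagger$ uniformly. Otherwise the compactness of $Z$ would give a nonzero limit of differences $m_0-m^\dagger$, contrary to Lemma 2.2. We may therefore choose $\kappa_0$ so that $\kappa_0^3\le2^{-b}$ and
$$e_0\le\rho(2K_*)\qquad\text{whenever }\kappa\le\kappa_0 .$$

*The following levels.* Suppose that Theorem 3.3 has applied at the levels $0,\dots,n$. If $K_n<K_*$, then
$$e_n\le e_0\le\rho(2K_*)\le\rho(K_{n+1}),$$
because $\rho$ is decreasing. If $K_n\ge K_*$, then (3.4), (5.1) and (5.4) give
$$e_n\le C_1(3K_n^{-b})^\theta\le\rho(K_{n+1}).$$
In both cases Theorem 3.3 applies at level $n+1$, provided that $n<N$. This proves (a). It also proves the first bound in (b), which for $K_n<K_*$ follows from the boundedness of $Z$.

*The last level.* The level with $1\le K_n<2$ has $\eta_n>2^{-b}\ge4\delta$, so $K_N\ge1$. By the maximality of $N$,
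$$4\delta\le K_N^{-b}<2^{b+2}\delta .$$
This gives the second bound in (b). Together with $\kappa\ge(4\delta)^{1/3}$, it also gives $N=O(\log(1/\delta))$.

By (3.3), level $n$ takes at most $CK_n^{-6}$ descent steps if $K_n\le1$. If $K_n>1$, it takes at most $CK_n^{10+2b(1-\theta)}$ steps, by (3.3) and (b). Summing the two geometric series proves (c). ∎

**Remark 5.3.** The exponents satisfy $b\theta\ge s-\nu$ and $2(1-\theta)+10/b\le(2\nu+10)/s$. For exact data the algorithm can be continued indefinitely, and $\|m_n-m^\dagger\|\le CK_n^{\nu-s}\to0$. The value of $\kappa_0$ need not be known: since $C$ is independent of $\kappa$, the choice $\kappa=1/\log(1/\delta)$ gives the same rates for all small $\delta$. Smaller increments, such as $K_n=(n+1)\kappa$, are also allowed. They change only the counts in (c).

**Theorem 5.4.** *Under Assumption 2.1, the conclusions of Theorem 5.2 also hold in each of the following settings.*

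*(i) (One frequency per level.) The hypothesis of Proposition 4.5 holds and $s\ge50$. The measure $\sigma_n$ gives mass $K_n$ to the single frequency $K_n$, and $b=s/5$, $\theta=(s-1)/(s+2)$.*

*(ii) (Missing low frequencies.) The exponents are those of Theorem 5.2, and $\omega_*>0$ is arbitrary. Data are given only at the grid frequencies $j\kappa\ge\omega_*$, with error at most $\delta$ in the level norms, and on $[\omega_*,\omega_*+1]$, with $L^2$ error at most $\delta$. Levels with $\eta_n\ge\kappa^3$ use the extrapolated values defined below in place of the missing data. The other levels omit the frequencies below $\omega_*$. Here the constants also depend on $\omega_*$, and $\delta\le\delta_0(\kappa)$ for some $\delta_0(\kappa)>0$.*

*Proof.* In both settings $\sigma_0$ is unchanged, so it suffices to check (5.1)–(5.3).

In (i), Proposition 4.5 gives (5.1). We have $b(2\theta-1)=s(s-4)/(5s+10)>8$, and (5.3) holds as before.

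In (ii), Theorem 4.1 gives (5.1) with $K'=\omega_*+1$, and (5.2) is unchanged. To define the extrapolation, take $\kappa<\omega_*$. The operator $I-\omega^2m\mathcal R_0(\omega)$ is invertible for $(\omega,m)$ in the compact set $[\kappa,\omega_*+1]\times Z$. So there is an open rectangle $O\subset\mathbb C$ containing $[\kappa,\omega_*+1]$ on which $\omega\mapsto F_\omega(m)$ is holomorphic and bounded for all $m\in Z$.

Among the holomorphic functions $O\to L^2(U\times U;\mathbb C)$ within $L^2$ distance $\delta$ of the data on $[\omega_*,\omega_*+1]$, let $\tilde y$ have the least $L^2(O)$ norm. This norm is at most that of $F(m^\dagger)$. As $\delta\to0$, every weak limit of $\tilde y$ equals $F(m^\dagger)$ on the interval, and hence on $O$. With the norm bound, this gives $\tilde y\to F(m^\dagger)$ in $L^2(O)$, and therefore at each of the finitely many missing frequencies.

For small $\delta$, the completed data thus have error at most $\kappa^3/4$ in each level norm. This gives (5.3) when $\eta_n\ge\kappa^3$. At the other levels the error is at most $\delta\le\eta_n/4$. ∎

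## 6. Discussion

The multi-level theory of [14] assumes that each level ends within the radius of convergence of the next. We have proved this property for the multi-frequency Helmholtz problem and every smooth non-trapping wavespeed. The iteration needs the set $Z$, its Sobolev index and the noise level, but no stability or Lipschitz constant.

The result has three limitations. First, $\kappa_0$ and $C$ are obtained by compactness. The first level solves a severely ill-posed problem, so $\kappa_0$ may be very small, as may $\delta_0$ in Theorem 5.4(ii). The theorems describe the limit of small noise and do not rule out stalling for a given band and noise level. Second, we count iterations of the continuous problem and do not discretize the sources, the receivers or the Helmholtz equation. Third, the rates use smoothness and non-trapping.

The first level uses neither of these two hypotheses, since it needs only (2.5) for small $\omega$ and Lemma 2.2 with $r=0$. It therefore converges as $\kappa\to0$, with $4\delta\le\kappa^3$, for every $m^\dagger\in Z$, though we obtain no rate. We leave open the rates for trapping or discontinuous wavespeeds, and whether one frequency per level suffices in the presence of caustics.
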